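# A Universal Gap between the Quadrupole Moments of Slowly and Rigidly Rotating Fluid Stars and That of the Kerr Metric

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Kerr metric of mass $M$ and angular momentum $J$ has quadrupole moment $Q=J^2/M$. Working to second order in the angular velocity, and exactly in the strength of gravity, we prove that every rigidly rotating perfect fluid star with non-negative density and pressure has $Q>(1+\delta)J^2/M$, where $\delta>0$ is a universal constant. No equation of state, monotonicity of the density or bound on the compactness is assumed, and the angular velocity may also vary arbitrarily with the radius. This establishes the slow-rotation limit of the quadrupole conjecture of Bardeen, Wagoner, Filter and Kleinwächter. A companion inequality covers arbitrary differential rotation in weakly gravitating stars.

**Keywords:** classical general relativity; Kerr metric; rotating stars; multipole moments

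## 1. Introduction

More than sixty years after its discovery [1], the Kerr metric still lacks a counterpart of the fluid ball which Schwarzschild attached to his vacuum solution. Iorio recalled this problem in his centennial review of general relativity ([2], Section 4.4.3), together with the common view that rotating stars have the wrong multipole moments to generate the Kerr field. Being a review, that work offers no proof. Here, we give one for slowly rotating perfect fluids.

In 1967, Hernandez [3] showed how to construct non-fluid sources, and argued that reasonable fluid ones might not exist. In the same year, Hartle [4] derived the equations of a slowly and rigidly rotating star. With Thorne [5], he identified the Kerr metric as the exterior solution with $Q=J^2/M$, where $Q>0$ denotes an oblate field. In 1971, Bardeen and Wagoner [6] found numerically that rigidly rotating disks of dust exceed this value. In 1974, Chandrasekhar and Miller [7] integrated Hartle's equations for homogeneous stars.

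In 2007–2008, homogeneous and polytropic sources were excluded analytically in a weak-field approximation [8,9]. In 2009, Bradley and Fodor [10] examined several families of equations of state numerically without finding the Kerr value. The margin can be narrow: for homogeneous stars approaching the Buchdahl limit, they obtained $QM/J^2\to1.0212$. Filter and Kleinwächter [11] then conjectured that the multipole moments of every rigidly rotating perfect fluid body are at least as large in modulus as those of Kerr. More recently, Hartle's scheme has been put on a rigorous footing [12,13], and Kyutoku [14,15] has simplified its equations. As far as we know, the evidence for $Q>J^2/M$ in strongly gravitating stars has remained numerical and tied to particular equations of state.

Our results concern the slowly rotating stars defined in Section 2. Their static limit has energy density $\varepsilon\ge0$, pressure $p\ge0$ and mass function $m(r)$. The rotation is always assumed not to vanish identically.

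**Theorem 1.** *There is a constant $\delta>0$, the same for all stars, with the following property. If the angular velocity $\Omega$ is constant, or depends only on $r$ (shellular rotation), then*
$$Q>(1+\delta)\frac{J^2}{M}.\tag{1}$$

**Theorem 2.** *Let $\Omega(r,\theta)$ be arbitrary, and suppose that at every radius*
$$\varepsilon\le\frac{3m}{4\pi r^3},\qquad \frac{m+4\pi r^3p}{r-2m}\le\frac1{40}.\tag{2}$$
*Then*
$$Q>\frac{15}{2}\frac{J^2}{M}.\tag{3}$$

In either case, a family of exact solutions branching from the static star according to the expansion (4) below cannot have a Kerr exterior.

We use $G=c=1$ and the signature $(-+++)$. A dot denotes $r\,\partial/\partial r$, $P_2=(3\cos^2\theta-1)/2$, and $\langle X\rangle\doteq\frac12\int_0^\pi X\sin\theta\,d\theta$.

## 2. The Field Equations of a Slowly Rotating Fluid

### 2.1. The Static Configuration

Let a perfect fluid move on circles with angular velocity $\eta\,\Omega(r,\theta)$, where $\eta$ is a small parameter. In the Regge–Wheeler gauge [16], the line element to order $\eta^2$ is
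$$
\begin{aligned}
ds^2={}&-e^{2\nu}(1+2\eta^2H)\,dt^2+e^{2\lambda}(1+2\eta^2L)\,dr^2\\
&+r^2(1+2\eta^2K)\left[d\theta^2+\sin^2\theta\,(d\phi-\eta\,\omega\,dt)^2\right],
\end{aligned}\tag{4}
$$
where $\omega,H,L,K$ depend on $r$ and $\theta$.

The functions $\nu(r),\lambda(r)$ describe a static ball of mass $M$, with a regular centre and $2m<r$, surrounded by vacuum. We assume that $\varepsilon\ge0$ is piecewise smooth with $\varepsilon(0)>0$, and that $p\ge0$ is continuous. Let us define
$$
\begin{gathered}
y\doteq e^{2\lambda}=\frac{r}{r-2m},\qquad x\doteq\dot\nu=\frac{m+4\pi r^3p}{r-2m},\\
q\doteq8\pi r^2yp,\qquad s\doteq4\pi r^2y(\varepsilon+p),\qquad n\doteq\frac{q+s}{x}.
\end{gathered}\tag{5}
$$
The equations $\dot m=4\pi r^3\varepsilon$ and $\dot p=-(\varepsilon+p)x$ give
$$
\begin{gathered}
y=1+2x-q,\qquad \dot y=2y(s-x),\\
\dot q=2q(1+s-x)-2sx,\qquad \dot x=x(n+s-1-2x).
\end{gathered}\tag{6}
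$$
The sign assumptions give, for $r>0$,
$$x>0,\qquad y\ge1,\qquad 0\le q\le2x,\qquad q/2\le s\le nx.\tag{7}$$
At the centre, $x,q,s=O(r^2)$ and $n=3+O(r)$. Outside the star, $q=s=n=0$.

We will need a bound going back to Bondi [17]:
$$(1+x)^2\le9y.\tag{8}$$
Indeed, $\kappa\doteq(1+x)/\sqrt y$ equals 1 at the centre and obeys $\dot\kappa/\kappa=(q-x^2)/(1+x)$. If $\kappa>3$, then $x>2$, so that $q\le2x<x^2$ and $\kappa$ decreases. Hence $\kappa$ never exceeds 3. Since $y\le1+2x$, it also follows that $x<17$.

### 2.2. The Dragging of Inertial Frames

The first-order field equation is [4]
$$
\frac{\partial_r(r^4e^{-\nu-\lambda}\partial_r\omega)}{r^4}+\frac{e^{\lambda-\nu}\,\partial_\theta(\sin^3\theta\,\partial_\theta\omega)}{r^2\sin^3\theta}=-16\pi e^{\lambda-\nu}(\varepsilon+p)(\Omega-\omega).\tag{9}
$$
We introduce
$$
v\doteq re^{-\nu}\sin\theta\,(\Omega-\omega),\qquad b_r\doteq re^{-\nu-\lambda}\sin\theta\,\dot\omega,\qquad b_\theta\doteq re^{-\nu}\sin\theta\,\partial_\theta\omega.\tag{10}
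$$
Equation (9) and the equality of the mixed derivatives of $\omega$ become
$$
\begin{aligned}
\dot b_r&=-2b_r-\sqrt y\,(\partial_\theta+2\cot\theta)b_\theta-4sv/\sqrt y,\\
\dot b_\theta&=(1-x)b_\theta+\sqrt y\,(\partial_\theta-\cot\theta)b_r.
\end{aligned}\tag{11}
$$

### 2.3. The Second-Order Equations

In the orthonormal frame of the zero angular momentum observers, the terms quadratic in $\omega$ and $\Omega$ act on $H,L,K$ as a static stress $\tau$, with
$$
\begin{gathered}
8\pi r^2\tau_{rr}=-8\pi r^2\tau_{\theta\theta}=\tfrac14(b_\theta^2-b_r^2),\qquad 8\pi r^2\tau_{r\theta}=-\tfrac12b_rb_\theta,\\
8\pi r^2\tau_{\phi\phi}=\tfrac34(b_r^2+b_\theta^2)+2sv^2/y.
\end{gathered}\tag{12}
$$
Let $\eta^2\hat p$ be the pressure perturbation and $\Delta$ the Laplacian of the unit sphere. The $\phi\phi-\theta\theta$, $r\theta$ and $rr$ Einstein equations, and the $\theta$ component of the Euler equation, read
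$$
\begin{aligned}
(\partial_\theta^2-\cot\theta\,\partial_\theta)(H+L)&=\tfrac12b_r^2+b_\theta^2+2sv^2/y,\\
\partial_\theta\big[\dot H+\dot K+(x-1)H-(1+x)L\big]&=\tfrac12\sqrt y\,b_rb_\theta,\\
(\Delta+2)K+\Delta H+\frac2y\big[\dot H+(1+x)\dot K-(1+2x)L\big]&=8\pi r^2\hat p+\tfrac14(b_\theta^2-b_r^2),\\
\partial_\theta\hat p+(\varepsilon+p)\,\partial_\theta H&=(\varepsilon+p)(v^2\cot\theta-vb_\theta).
\end{aligned}\tag{13}
$$
The density perturbation does not appear, so the fluid need not be barotropic.

Let $h,\ell,k$ be the coefficients of $P_2$ in the Legendre expansions of $H,L,K$. All perturbations are taken to be piecewise smooth, and regular on the axis and at the centre. Where $\varepsilon$ jumps, we impose the usual junction conditions that $\omega,\partial_r\omega,h,k$ be continuous (cf. [12]). Asymptotic flatness requires
$$\omega=\frac{2J}{r^3}+O(r^{-4}),\qquad h=\frac{Q}{r^3}+O(r^{-4}),\qquad k\to0,\tag{14}$$
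with expansions that may be differentiated. This defines $J$ and $Q$. To this order, the angular momentum is $\eta J$ and the Geroch–Hansen quadrupole moment is $-\eta^2Q$ [5,10].

We project the first of Equations (13) on $3\sin^2\theta$, the second and fourth on $\partial_\theta P_2$, and the third on $P_2$. These tensor, vector and scalar harmonics have mean squares $24/5$, $6/5$ and $1/5$. Eliminating $\hat p$, one gets
$$
\begin{gathered}
h+\ell=\alpha,\qquad \dot h+\dot k+(x-1)h-(1+x)\ell=\beta,\\
-4k-6h+\frac2y\big[sh+\dot h+(1+x)\dot k-(1+2x)\ell\big]=\gamma,
\end{gathered}
$$
where
$$
\begin{aligned}
\alpha&=\tfrac5{16}\big\langle\sin^2\theta\,(b_r^2+2b_\theta^2+4sv^2/y)\big\rangle,\\
\beta&=-\tfrac54\sqrt y\,\langle b_rb_\theta\sin\theta\cos\theta\rangle,\\
\gamma&=\tfrac54\big\langle(b_\theta^2-b_r^2)P_2\big\rangle-\frac{5s}{y}\big\langle v^2\cos^2\theta-vb_\theta\sin\theta\cos\theta\big\rangle.
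\end{aligned}\tag{15}
$$
With $z\doteq h+k$, the elimination of $\ell$ leaves
$$
\begin{aligned}
\dot z&=-2xh+(1+x)\alpha+\beta,\\
x\dot h&=-2yz-x(2+2x-n)h+x^2\alpha+(1+x)\beta-\tfrac12y\gamma.
\end{aligned}\tag{16}
$$
For constant $\Omega$, these are Hartle's equations for his $v_2$ and $h_2$.

## 3. The Quadrupole Moment as an Integral

### 3.1. A Positive Auxiliary Solution

Let us consider the system
$$\dot U=2yW,\qquad \dot W=2U+(3+4x-2n-s)W.\tag{17}$$
At the centre, its matrix differs by $O(r)$ from a constant one with eigenvalues $1$ and $-4$. Hence there is a solution with $U\sim2r$ and $W\sim r$. The off-diagonal coefficients are positive, so $U,W>0$ for all $r>0$. The ratio $u\doteq U/W$ satisfies
$$\dot u=2y-2u^2-(3+4x-2n-s)u,\qquad u(0)=2.\tag{18}$$
This is a relativistic Clairaut–Radau equation; $x/u$ is the variable $f$ of Kyutoku [14,15].

By Equations (6) and (17), the combination $Y\doteq U+2W$ obeys
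$$4Y-\dot Y=\big[2n(2+x)-12x\big]W.\tag{19}$$
Outside the star, $x=M/(r-2M)$ and $0\le\dot Y/Y-4\le6x$. Thus $Y/r^4$ tends to a finite positive limit, which we call $5\mu$. There one also has $(2U-W)\dot{}=-(2U-W)+4xW$, whence $2U-W=O(r^3)$. Therefore,
$$U\sim\mu r^4,\qquad W\sim2\mu r^4,\qquad \mu>0.\tag{20}$$

### 3.2. The Integral Identity

Let us define
$$D\doteq xWh+Uz,\qquad E\doteq(1+x)U+x^2W,\qquad S\doteq2yW,\qquad \Pi\doteq U+(1+x)W.$$
Since $(xW)\dot{}=2xU+(2+2x-n)xW$, the terms in $h$ and $z$ cancel when $D$ is differentiated. There remains $\dot D=E\alpha+\Pi\beta-S\gamma/4$, that is,
$$
\begin{aligned}
\tfrac{16}5\dot D=\Big\langle&\frac{4s}{y}\big[(E\sin^2\theta+S\cos^2\theta)v^2-S\sin\theta\cos\theta\,vb_\theta\big]+(E\sin^2\theta+SP_2)b_r^2\\
&+(2E\sin^2\theta-SP_2)b_\theta^2-4\sqrt y\,\Pi\sin\theta\cos\theta\,b_rb_\theta\Big\rangle.
\end{aligned}\tag{21}
$$
For rigid rotation, this reduction is equivalent to that of [14].

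At large $r$, one has $b_r=-6J\sin\theta/r^2+O(r^{-3})$ and $b_\theta=O(r^{-3})$. The first of Equations (16) gives $\dot z=(6J^2-2MQ)r^{-4}+O(r^{-5})$, so that $r^4z\to(MQ-3J^2)/2$. Consequently,
$$D(0)=0,\qquad D(\infty)=\tfrac12\mu\,(5MQ-3J^2).\tag{22}$$

The right-hand side of Equation (21) is not positive definite. Moreover, its positivity would only give $Q>3J^2/(5M)$, which does not exclude Kerr. The remaining task is to correct $D$ into a monotonic function with the right limit.

## 4. The Incompatibility of Rigid and Shellular Rotation with the Kerr Metric

### 4.1. Reduction to a Differential Inequality

If $\Omega$ depends only on $r$, so does $\omega$. Indeed, its other angular modes obey Equation (9) with $\Omega=0$, and they vanish by the maximum principle. We may thus write
$$b_\theta=0,\qquad b_r=b(r)\sin\theta,\qquad v=v_0(r)\sin\theta.$$
Using $\langle\sin^4\theta\rangle=8/15$ and $\langle\sin^2\theta\cos^2\theta\rangle=-\langle P_2\sin^2\theta\rangle=2/15$, Equations (11) and (21) become
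$$\dot b=-2b-\frac{4sv_0}{\sqrt y},\qquad 6\dot D=\frac{4s}{y}\,gWv_0^2+\Big(E-\frac S4\Big)b^2,\tag{23}$$
where
$$g\doteq\frac{E+S/4}{W}=(1+x)u+x^2+\frac y2.$$

We now complete the square, as in Legendre's treatment of the second variation. For any locally Lipschitz $F(r)$, the function $\Phi\doteq36D-Fb^2$ satisfies, almost everywhere,
$$\dot\Phi=\frac{24s}{gW}\left(\frac{gWv_0}{\sqrt y}+\frac{Fb}{6}\right)^2+\mathcal R\,b^2,\tag{24}$$
with
$$\mathcal R\doteq6\Big(E-\frac S4\Big)+4F-\dot F-\frac{2sF^2}{3gW}.\tag{25}$$
We will construct an $F$ for which $\mathcal R\ge0$ in every star.

### 4.2. A Lower Bound for the Auxiliary Solution

With $a=1/11$, every star satisfies
$$u>a(1+x).\tag{26}$$
This is true at the centre. At a first point of equality, Equations (6) and (18) would give
$$\big[u-a(1+x)\big]\dot{}=2y-2a^2(1+x)^2-a(3+6x+2x^2)+a\big[(2+x)n+s\big].$$
By Equation (7), $(2+x)n+s\ge q+2s\ge2q=2(1+2x-y)$. Using also Equation (8), the derivative is at least
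$$2(1-a)y-2a(1+a)(1+x)^2\ge\left(\frac{20}{99}-\frac{24}{121}\right)(1+x)^2>0.$$
This is impossible at a first zero of a positive function. At a density jump, the same argument applies to the left derivative.

### 4.3. The Choice of the Multiplier

Let $\psi\doteq2q/(3x)$ and $Z\doteq(1+2x)^3Y$. For $\delta\ge0$, we choose
$$F\doteq\max\Big\{0,\ (1+3x+\psi)W-U+\tfrac12\delta Z\Big\}.\tag{27}$$
The part $F_0\doteq(1+3x)W-U$ reproduces the Kerr value at infinity. The term in $\psi$ supplies extra positivity in very compact stars, and the term in $\delta$ produces the gap.

On the set where $F=0$, one has $u\ge1+3x$, and $\dot F=0$ almost everywhere. Since $y\le1+2x$, there
$$\mathcal R=6W\big[(1+x)u+x^2-y/2\big]>0.$$

Let now $F>0$. Equations (6) give $\dot\psi=(3+s-n)\psi-4s/3$. Together with Equations (17) and (19), they yield
$$
\begin{aligned}
6(E-S/4)+4F_0-\dot F_0&=2(1+2x)nW,\\
4\psi W-(\psi W)\dot{}&=\big[\tfrac43s+\psi(3n-2-4x-2u)\big]W,\\
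4Z-\dot Z&=(1+2x)^3\big[6xU+2n(2+x)W\big]-6x(1+2x)^2(n+s)Y.
\end{aligned}\tag{28}
$$
Since $s\le nx$, the last expression is at least $-6\rho nW$, where
$$\rho\doteq x(1+x)(1+2x)^2(u+2).$$

Let us put $f\doteq F/W$ and $\sigma\doteq2s/(3x)-\psi/2$. Then $\sigma\ge0$ by Equation (7), and $n=9\psi/4+3\sigma/2$. Substitution into Equation (25) gives
$$
\begin{aligned}
\frac{\mathcal R}{W}\ge{}&\psi\Big(1+2x+\frac92\psi-2u\Big)+\Big(\sigma+\frac\psi2\Big)\Big(3+8x+\frac92\psi-\frac{xf^2}{g}\Big)\\
&-3\delta\rho\Big(\frac94\psi+\frac32\sigma\Big)\ \doteq\ \sigma\,\Sigma_\delta+\psi\,\Xi_\delta.
\end{aligned}\tag{29}
$$
Because $y=1+2x-3x\psi/2$, the coefficients $\Sigma_\delta$ and $\Xi_\delta$ are continuous functions of $(x,\psi,u,\delta)$ alone. At $\delta=0$, they are
$$
\Sigma_0=3+8x+\frac92\psi-\frac{x(1+3x+\psi-u)^2}{g},\qquad \Xi_0=1+2x+\frac92\psi-2u+\frac12\Sigma_0.\tag{30}
$$

### 4.4. The Positivity of the Coefficients

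Equation (7) gives $\psi\le4/3$. For $x\ge2$, Equation (8) gives $y\ge(1+x)^2/9\ge x/2$, and hence $\psi\le1+2/(3x)$. Thus, for $\delta=0$ and $F>0$, the variables of every star lie in the compact set $\mathcal K$ defined by
$$
0\le x\le17,\qquad 0\le\psi\le\min\Big\{\frac43,\,1+\frac2{3x}\Big\},\qquad \frac{1+x}{11}\le u\le1+3x+\psi.\tag{31}
$$
On $\mathcal K$, one has $g\ge1/2$. We claim that $\Sigma_0$ and $\Xi_0$ are strictly positive there.

The function $\Sigma_0$ is non-decreasing in $u$ on $\mathcal K$, so it suffices to take $u=(1+x)/11$. For this value,
$$
\begin{aligned}
968\,g\,\Sigma_0={}&256x^3+7200x^2+7208x+1716\\
&+\psi\,(2574+1210x-6688x^2)-4235\,x\psi^2.
\end{aligned}\tag{32}
$$
The polynomial is concave in $\psi$ and positive at $\psi=0$. Only the upper endpoint remains to be checked.

- For $0\le x\le2$ and $\psi=4/3$, it equals
$$256x^3-\tfrac{5152}{3}x^2+\tfrac{11632}{9}x+5148\ \ge\ 5148-2144x>0.$$
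- For $x\ge2$ and $\psi=1+2/(3x)$, it equals
$$256x^3+512x^2-\tfrac{827}{3}x-550-\tfrac{1496}{9x},$$
which is positive at $x=2$ and increasing thereafter.

Hence $\Sigma_0>0$ on $\mathcal K$.

The square of an affine function divided by a positive affine function is convex, so $\Xi_0$ is concave in $u$. At $u=(1+x)/11$ it is positive, because $\Sigma_0>0$ and $2u<1+2x$. At $u=1+3x+\psi$ it equals $1/2+19\psi/4$. Hence $\Xi_0>0$ on $\mathcal K$.

### 4.5. The Universal Gap

For small $\delta>0$, the condition $F>0$ reads
$$(1-d)\,u<1+3x+\psi+2d,\qquad d\doteq\tfrac12\delta(1+2x)^3\le\tfrac12\,35^3\,\delta.$$
It raises the upper limit on $u$ in Equation (31) by a uniformly $O(\delta)$ amount, and leaves the other limits unchanged. By continuity and compactness, there is a $\delta>0$ for which $\Sigma_\delta$ and $\Xi_\delta$ are positive on the enlarged set. Neither these functions nor the set depend on the star, so $\delta$ is universal.

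For this $\delta$, one has $\mathcal R\ge0$ almost everywhere. The inequality is strict where $s>0$, since there $\sigma+\psi/2>0$. By Equation (24), $\Phi$ is non-decreasing, and it vanishes at the centre. At infinity, $F/r^4\to\mu(1+5\delta/2)$ and $r^4b^2\to36J^2$. Equation (22) therefore gives
$$0\le\Phi(\infty)=90\mu\big[MQ-(1+\delta)J^2\big].\tag{33}$$

If equality held, both terms in Equation (24) would vanish almost everywhere, forcing $b=v_0=0$ where $s>0$. Then $\dot b=-2b$ everywhere, and regularity at the centre would give $b\equiv0$. The star would not rotate. This completes the proof of Theorem 1. ∎

## 5. Arbitrary Rotation Laws in Weak Fields

### 5.1. A Second Monotonic Function

For general $\Omega(r,\theta)$, we use multiplier identities of the kind introduced by Rellich [18]. Equations (11) imply
$$
\begin{aligned}
(b_r^2-b_\theta^2)\dot{}&=-4b_r^2-2(1-x)b_\theta^2-2\sqrt y\,(\partial_\theta+\cot\theta)(b_rb_\theta)-\frac{8svb_r}{\sqrt y},\\
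(b_rb_\theta)\dot{}&=-(1+x)b_rb_\theta+\sqrt y\Big[\tfrac12\partial_\theta(b_r^2-b_\theta^2)-\cot\theta\,(b_r^2+2b_\theta^2)\Big]-\frac{4svb_\theta}{\sqrt y}.
\end{aligned}\tag{34}
$$
Equations (6) and (17) imply
$$\big(E/\sqrt y\big)\dot{}-(1+x)E/\sqrt y=\sqrt y\,\big[2(1+x)W-U\big].\tag{35}$$
Let us set $A\doteq\frac12(1+8x)Y$, $N\doteq A+UP_2$ and
$$\Psi\doteq\tfrac{16}5D-\big\langle N(b_r^2-b_\theta^2)\big\rangle+\frac{2E}{\sqrt y}\langle b_rb_\theta\sin\theta\cos\theta\rangle.$$
By Equations (20) and (22),
$$\Psi(0)=0,\qquad \Psi(\infty)=8\mu\big(MQ-\tfrac{15}2J^2\big).\tag{36}$$

We differentiate $\Psi$ by means of Equations (21) and (34), and integrate by parts in $\theta$, using $(\partial_\theta+\cot\theta)(\sin\theta\cos\theta)=2P_2$. By Equation (35), the coefficient of $\sqrt y\,b_rb_\theta\sin\theta\cos\theta$ is
$$-4\Pi+6U+2\big[2(1+x)W-U\big]=0.$$
What remains is
$$
\dot\Psi=\Big\langle\frac{4s}{y}\big[C_vv^2+2\sqrt y\,Nvb_r-(S+2E)\sin\theta\cos\theta\,vb_\theta\big]+C_rb_r^2+C_\theta b_\theta^2\Big\rangle,\tag{37}
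$$
where
$$
\begin{aligned}
C_v&=E\sin^2\theta+S\cos^2\theta,\\
C_r&=4A-\dot A-4x(U+xW)P_2,\\
C_\theta&=\dot A+2(1-x)A-2x(2U+xW)P_2.
\end{aligned}
$$
Completing the squares in $b_r$ and $b_\theta$ shows that the integrand is non-negative, and vanishes only if $b_r=b_\theta=0$, provided that $C_r,C_\theta>0$ and
$$\frac{4sN^2}{C_r}+\frac{s(S+2E)^2\sin^2\theta\cos^2\theta}{yC_\theta}<C_v.\tag{38}$$

### 5.2. The Estimates

The hypotheses (2) say that $n\le3$ and $x\le1/40$. In particular, $s\le3x$. The right-hand side of Equation (18) is at least $7/9-4x/3>0$ at $u=1/3$, and at most $-0.52+1.9x<0$ at $u=2.1$. Hence
$$1/3\le u\le2.1.\tag{39}$$

By Equation (19),
$$2(4A-\dot A)=(1+8x)\big[2n(2+x)-12x\big]W+8x(1+2x-n-s)Y.\tag{40}$$
Using $s\le nx$, $Y\le4.1W$ and $P_2\le1$, we obtain
$$2C_r\ge(4+1.2x-16.8x^2)\,nW+16x^2U+x(4-72x)W>4nW.$$
Equation (40) also gives $4A-\dot A\le6(1+8x)W+4x(1+2x)Y$, whence
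$$C_\theta\ge(3+15x-16x^2)U-(10x+34x^2)W\ge2U.$$
Finally, $C_v\ge W(u\sin^2\theta+2\cos^2\theta)$.

The first term in Equation (38) is at most $2xN^2/W\le N^2/(20W)$. Since $0.5Y\le A\le0.6Y$, one has $|N|\le4.56W$ at the poles and $|N|\le1.41W$ at the equator. In both places, Equation (39) gives
$$\frac{N^2}{20W}\le0.53\,W(u\sin^2\theta+2\cos^2\theta).$$
The left side is convex in $\cos^2\theta$ and the right side is affine, so this holds at all angles. The first term is therefore at most $0.53\,C_v$.

For the second term, we use $S+2E\le2.11(1+u)W$ and $C_v\ge(u+2)W\sin^2\theta\cos^2\theta$. Its ratio to $C_v$ is at most
$$\frac{3}{80}\,(2.11)^2\,\frac{(1+u)^2}{u(u+2)}\le0.167\times\frac{16}{7}<0.39.$$
Since $0.53+0.39<1$, Equation (38) holds. Thus $\Psi(\infty)>0$ unless $\omega\equiv0$, and Equation (36) proves Theorem 2. ∎

## 6. Summary

To second order in the angular velocity, no perfect fluid star with non-negative density and pressure, in rigid or shellular rotation, has a Kerr exterior. Nor can a sequence of such stars approach the Kerr value of $QM/J^2$, even if density inversions, phase boundaries or acausal equations of state are allowed. For weakly gravitating bodies whose density nowhere exceeds the enclosed mean, such as ordinary stars and white dwarfs, the same conclusion holds for every rotation law.

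Some problems remain open. Our proof establishes the existence of $\delta$ without determining its best value, which the numerical result of [10] indicates is at most about $0.02$. Latitude-dependent rotation in strong fields is covered by neither theorem. Finally, our results do not settle the Kerr interior problem for rapid rotation, or the conjecture of [11] for higher multipoles. A uniform gap is not to be expected at rapid rotation, because the rigidly rotating disk of dust approaches the extreme Kerr field [6,11].
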